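\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\M}{\mathfrak m}
\newcommand{\MM}{\mathfrak M}
\newcommand{\QQ}{\mathfrak Q}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathcal Z}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\bA}{\mathbf A}
\newcommand{\bI}{\mathbf I}
\newcommand{\bM}{\mathbf M}
\newcommand{\Rees}{\operatorname{Rees}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\depth}{\operatorname{depth}}
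\newcommand{\length}{\operatorname{length}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title{Integrally closed ideals and Cohen-Macaulay Rees algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13B22; Secondary 13A30, 13D45}
\keywords{integrally closed ideals, associated graded rings, quadratic transforms, unique factorization}

\begin{abstract}
Conca, De Negri and Rossi asked whether every ideal in their Goto-class $\G^*$ has a Cohen-Macaulay associated graded ring. We prove that it does, in every dimension and over every field, and we determine the reduction number. The proof rests on a formula, valid in any regular local ring, that expresses the local cohomology of certain Rees algebras through that of their quadratic transforms. We then enlarge $\G^*$ to a class $\Z$ of integrally closed ideals of an arbitrary regular local ring. The class $\Z$ is closed under product, it has a unique factorization property, and all its multi-Rees algebras are normal and Cohen-Macaulay. In dimension $2$ it consists of all the integrally closed ideals of finite colength.
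\end{abstract}

\maketitle

\section{Introduction}

Three facts govern the integrally closed $\M$-primary ideals of a two-dimensional regular local ring $(R,\M)$. Their products are integrally closed, they factor uniquely into simple ones, and their associated graded rings are Cohen-Macaulay. The first two are due to Zariski \cite{ZS}, the third to Lipman and Teissier \cite{LT} and Huneke \cite{Hu}. All three fail in dimension $3$, and the last one fails even for normal ideals, see \cite{Cu,HuH,L1}.

Conca, De Negri and Rossi \cite{CDR} recovered part of the theory for homogeneous ideals of $K[x_1,\dots,x_n]$. They introduced a class $\C$, which takes the place of the contracted ideals, and a subclass $\G^*$ of integrally closed ideals, the Goto-class. They proved that $\G^*$ is closed under product and has unique factorization up to powers of $\M$ \cite[Thm.~4.8]{CDR}. They asked whether $\gr_I(R)$ is Cohen-Macaulay for all $I\in\G^*$ \cite[Question 4.11]{CDR}, and showed that it is when $I$ is monomial or $n\le 3$. Among related results, D'Cruz \cite{DC} gave sufficient conditions for Cohen-Macaulayness for finitely supported ideals in dimension $3$. Recently Endo, Goto, Hong and Ulrich \cite{EGHU} proved that an integrally closed $\M$-primary ideal of an $n$-dimensional regular local ring has a normal Cohen-Macaulay Rees algebra if it contains $n-2$ regular parameters or has at most $n+2$ generators. These results do not cover $\G^*$, whose members have arbitrary order $d$ and $\binom{d+n-1}{n-1}$ generators.

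In this paper we answer the question, and we extend all three facts to a class larger than $\G^*$. We work in an arbitrary regular local ring, possibly of mixed characteristic, and we begin by defining $\C$ in that setting. In Theorem \ref{main} we prove that for $I\in\C$ each local cohomology module of the Rees algebra of $I$, except the top one, is the direct sum of the corresponding modules for the transforms $I^T$ of $I$ at its base points. It follows that
$$\depth\gr_I(R)=\min_T\ \depth\gr_{I^T}(T),$$
see Corollary \ref{depth}. For $n=2$ this equality is due to Conca, De Negri, Jayanthan and Rossi \cite[Thm.~3.11]{CDJR}. We deduce in Theorem \ref{goto} that every $I\in\G^*$ has a Cohen-Macaulay associated graded ring, and that its reduction number is exactly $n-\lceil n/d\rceil$, where $d$ is the order of $I$. Example \ref{normal} shows that $\G^*$ cannot be replaced by the class of all normal ideals in $\C$.

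We then construct the class $\Z$. It contains $\G^*$ and all the integrally closed parameter ideals, and for $n=2$ it contains every integrally closed $\M$-primary ideal. Theorem \ref{zariski} says that $\Z$ is closed under product, that it has unique factorization in the same sense as $\G^*$, and that the multi-Rees algebra of any finite family in $\Z$ is normal and Cohen-Macaulay. The construction of the factors is modelled on Zariski's inverse transform and on Lipman's special $*$-simple ideals \cite{L1}. Here, however, products are ordinary products and the ideals need not be finitely supported.

The delicate point in Theorem \ref{main} is the cohomology module just below the top one. We control it by comparing the Rees algebra with a toric one, by means of the weakly functorial big Cohen-Macaulay algebras of Hochster and Huneke \cite{HoH} and Andr\'e \cite{A}. No vanishing theorem of Kodaira type is needed. For recent work on such theorems for sequences of point blow-ups see Ishii \cite{I}, and for another use of big Cohen-Macaulay algebras over Rees algebras see Schwede \cite{S}.

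\section{Contracted and linear ideals}

Unless we say otherwise, $(R,\M)$ is a regular local ring of dimension $n\ge2$ and ideals are non-zero. We write $o(I)$ for the order of $I$ and $\overline I$ for its integral closure. In this section we define the class $\C$ and collect its basic properties.

Let $X$ be the blow-up of $\M$, let $E$ be its exceptional divisor, and set $\OO(1)=\M\OO_X$. Cohomology of sheaves is taken on $X$ when no space is indicated. One has $H^0(\OO(j))=\M^j$ for $j\ge0$, and $H^i(\OO(j))=0$ for $i>0$ and $j\ge -i$. Moreover $H^i$ vanishes on all coherent sheaves for $i\ge n$. An element $x\in\M\setminus\M^2$ is a section of $\OO(1)$. Its zero scheme $D_x$ is the blow-up of the maximal ideal of $R/(x)$.

A \emph{quadratic transform} of $R$ is the local ring $(T,\M_T)$ of a closed point of $X$. It is regular of dimension $n$. The \emph{transform} of $I$ is the ideal sheaf $I'$ defined by $I\OO_X=\M^{o(I)}I'$, and $I^T$ denotes its stalk at $T$. We call $T$ a \emph{base point} of $I$ if $I^T\ne T$. Note that $(IJ)'=I'J'$.

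A coherent sheaf $\F$ on $X$ is \emph{regular} if $H^i(\F(-i))=0$ for all $i>0$. By the relative form of Mumford's lemma \cite[Section 1.8]{La}, a regular sheaf $\F$ is globally generated, $\F(1)$ is again regular, and $H^0(\OO(1))\otimes H^0(\F)\to H^0(\F(1))$ is onto. In particular $H^i(\F)=0$ for $i>0$.

\begin{definition}
An ideal $I$ is \emph{contracted} if $I=H^0(I\OO_X)$. It is \emph{linear} if it is contracted and $I\OO_X$ is regular. We denote by $\C$, or by $\C(R)$, the class of the linear ideals of finite colength that have finitely many base points.
\end{definition}

Integrally closed ideals are contracted, and $\M^d\in\C$ for all $d\ge0$.

\begin{lemma}\label{section}
A contracted ideal $I$ is linear in each of the following cases:
\begin{itemize}
\item[(1)] $n=2$;
\item[(2)] $n\ge3$, and for some $x\in\M\setminus\M^2$ the divisor $D_x$ contains no associated point of $\OO_X/I\OO_X$ and the image of $I$ in $R/(x)$ is linear.
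\end{itemize}
\end{lemma}
\begin{proof}
Set $\F=I\OO_X$. (1) The sheaf $\F(-1)$ is a quotient of a sum of copies of $\OO(-1)$ and $H^2$ vanishes. Hence $H^1(\F(-1))=0$.

(2) Set $D=D_x$. By the first assumption $\F\otimes\OO_D=I\OO_D$, so there are exact sequences
$$0\to\F(j-1)\to\F(j)\to I\OO_D(j)\to0.$$
By the second one, $\M^jI$ maps onto $H^0(I\OO_D(j))$ for $j\ge0$, and $H^{i-1}(I\OO_D(j))=0$ for $i\ge2$ and $j\ge1-i$. Thus $H^i(\F(j-1))\to H^i(\F(j))$ is injective for $i\ge1$ and $j\ge1-i$. Serre vanishing gives $H^i(\F(-i))=0$.
\end{proof}

The next statement shows that our definition of $\C$ extends the one in \cite{CDR}.

\begin{proposition}\label{compare}
Let $I$ be a contracted ideal of finite colength and order $d$. If $I+(x)=\M^d+(x)$ for some $x\in\M\setminus\M^2$, then $I\in\C$. The converse holds if $R/\M$ is infinite.
\end{proposition}
\begin{proof}
The equality implies that the zero set of $I'$, a closed subset of the projective space $E$, misses the hyperplane $D_x\cap E$. Hence it is finite. An associated point of $\OO_X/I\OO_X$ is either a base point or the generic point of $E$, so Lemma \ref{section} applies. Conversely, choose $x$ so that $D_x$ contains no base point. Since $H^1(I\OO_X(-1))=0$, the ideal $I$ maps onto $H^0(\OO_{D_x}(d))=\M^d(R/(x))$.
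\end{proof}

For homogeneous ideals the following is essentially contained in \cite{CH} and \cite[Section 2]{CDR}. The argument is the usual one for the regularity of a tensor product, compare \cite[Section 1.8]{La}.

\begin{proposition}\label{product}
If $A$ is linear and $B\in\C$, then $AB$ is linear. In particular, $\C$ is closed under product.
\end{proposition}
\begin{proof}
The sheaf $\B=B\OO_X$ is regular, and it is invertible outside a finite set of closed points. Let $\F$ be any regular sheaf. Generators of $H^0(\F)$ give an exact sequence $0\to\mathcal K\to\OO_X^b\to\F\to0$, and the long exact sequences show that $\mathcal K(1)$ is regular. The sequence
$$\mathcal K\otimes\B\to\B^{\oplus b}\to\F\otimes\B\to0$$
is exact and the kernel of its first map has finite support. Hence for $i>0$ the module $H^i(\F\otimes\B(-i))$ embeds in $H^{i+1}(\mathcal K(1)\otimes\B(-i-1))$. By descending induction on $i$, applied to all regular sheaves at once, $\F\otimes\B$ is regular. In particular so is $\mathcal K(1)\otimes\B$. Thus $H^1(\mathcal K\otimes\B)=0$, and $H^0(\F)\otimes B\to H^0(\F\otimes\B)$ is onto.

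Now take $\F=A\OO_X$. The kernel of the surjection $\F\otimes\B\to AB\OO_X$ has finite support. So $AB\OO_X$ is regular and $H^0(AB\OO_X)=AB$.
\end{proof}

An ideal of $\C$ is determined by its order and its transform. Hence, by Proposition \ref{product}, two ideals $I,J\in\C$ have the same transform if and only if $\M^sI=\M^rJ$ for some $r,s$. As in \cite{CDR}, we then write $I\equiv J$.

Let $L$ be an $\M_T$-primary ideal of a quadratic transform $T$. Let $\mathcal J\subset\OO_X$ be the ideal sheaf that has stalk $L$ at $T$ and is trivial elsewhere. For large $d$ the sheaf $\mathcal J(d)$ is regular, and then $H^0(\mathcal J(d))$ is an ideal of $\C$ with order $d$ and transform $\mathcal J$.

\begin{definition}
The \emph{lift} $L^\flat$ of $L$ is the ideal of least order in $\C$ whose transform is $\mathcal J$.
\end{definition}

\section{Rees algebras and quadratic transforms}

For a family of ideals $\bI=(I_1,\dots,I_q)$ and $k\in\NN^q$ we set $\bI^k=I_1^{k_1}\cdots I_q^{k_q}$ and $\bI^T=(I_1^T,\dots,I_q^T)$. The multi-Rees algebra
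$$\Rees(\bI)=R[I_1t_1,\dots,I_qt_q]=\bigoplus_{k\in\NN^q}\bI^kt^k$$
has a unique maximal homogeneous ideal $\MM$, of height $n+q$. It is normal if and only if every $\bI^k$ is integrally closed. It is Cohen-Macaulay if and only if $H^i_\MM(\Rees(\bI))=0$ for $i<n+q$. We write $\MM_T$ for the maximal homogeneous ideal of the $T$-algebra $\Rees(\bI^T)$.

We call a family \emph{toric} if its members are generated by monomials in one regular system of parameters and its multi-Rees algebra is normal. As in a polynomial ring, the integral closure of a monomial ideal is generated by the monomials whose exponents lie in its Newton polyhedron \cite{KS}.

\begin{lemma}\label{torictransform}
Let $\bA=(A_1,\dots,A_q)$ and assume that $(A_1,\dots,A_q,\M)$ is toric. Then every $\bA^k\OO_X$ is integrally closed, and $\bA^T$ is toric for every quadratic transform $T$.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_n$ be the parameters and consider the chart $S=R[\M/x_1]$. Let $g\in S$ be integral over $\bA^kS$. Clearing denominators in an equation of integral dependence, we get $x_1^eg\in\overline{\bA^k\M^e}=\bA^k\M^e$ for large $e$. Hence $g\in\bA^kS$. If $T$ is a localization of $S$, the non-units among $x_1,x_2/x_1,\dots,x_n/x_1$ are part of a regular system of parameters of $T$, and each $A_j^T$ is generated by monomials in them.
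\end{proof}

A \emph{big Cohen-Macaulay algebra} over a Noetherian local ring is an algebra on which every system of parameters is a regular sequence. Over a regular local ring such an algebra is faithfully flat \cite{HoH}. We need the following theorem, proved in \cite[3.9]{HoH} for rings containing a field and in \cite[Thm.~1.1.1]{A} in general.

\begin{theorem}[Hochster--Huneke, Andr\'e]\label{andre}
For every local homomorphism $S_1\to S_2$ of complete Noetherian local domains there are big Cohen-Macaulay algebras $C_1$ over $S_1$ and $C_2$ over $S_2$, and a homomorphism $C_1\to C_2$ compatible with $S_1\to S_2$.
\end{theorem}

The next proof combines the method of the vanishing theorem for maps of Tor \cite{HoH} with Cox's presentation of toric rings \cite{Co}.

\begin{proposition}\label{zero}
Let $\bM=(M_1,\dots,M_q)$ be toric and let $I_j\subseteq M_j$ be ideals. Let $\MM$ be the maximal homogeneous ideal of $\Rees(\bI)$. Then the natural map
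$$H^i_\MM(\Rees(\bI))\to H^i_\MM(\Rees(\bM))$$
is zero for $i<n+q$. In particular, $\Rees(\bM)$ is Cohen-Macaulay.
\end{proposition}
\begin{proof}
Let $x_1,\dots,x_n$ be the parameters and let $N_j$ be the Newton polyhedron of $M_j$. Let $w_1,\dots,w_r\in\NN^n$ be inner normals of the facets of $N_1+\dots+N_q$, and let $c_{lj}$ be the minimum of $w_l$ on $N_j$. The normal fan of the sum refines the normal fan of the Newton polyhedron of every $\bM^k$. Since $\bM^k$ is integrally closed, it is generated by the monomials $x^\alpha$ such that $w_l\cdot\alpha\ge\sum_jc_{lj}k_j$ for all $l$.

Let $S$ be the $R$-subalgebra of $R[u_1^{\pm1},\dots,u_r^{\pm1},t_1,\dots,t_q]$ generated by the $r+n+q$ elements
$$u_l,\qquad x_h\prod_lu_l^{-w_{lh}},\qquad t_j\prod_lu_l^{c_{lj}}.$$
It is $\ZZ^{r+q}$-graded. By the description of $\bM^k$, its part of degree zero in the variables $u$ is $\Rees(\bM)$. So $\Rees(\bM)$ is a direct summand of $S$ as a module over itself.

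Let $\QQ$ be the ideal of $S$ generated by the displayed elements. It contains all the homogeneous elements of non-zero degree, and its part of degree zero is $\M$. Hence $S/\QQ=R/\M$, and $\QQ$ contains every proper homogeneous ideal. By the dimension formula $\QQ$ has height $n+r+q$. Therefore $S_\QQ$ is regular.

Let $S_2$ be the completion of $S_\QQ$. The ring $\Rees(\bI)_\MM$ is a universally catenary domain, so its completion is equidimensional. The local homomorphism from this completion to the domain $S_2$ factors through the quotient $S_1$ by some minimal prime, and $\dim S_1=n+q$. Choose $C_1\to C_2$ as in Theorem \ref{andre}. For $i<n+q$ we have $H^i_\MM(C_1)=0$. On the other hand $H^i_\MM(S_\QQ)\to H^i_\MM(C_2)$ is injective, because $C_2$ is faithfully flat over $S_\QQ$. Thus $H^i_\MM(\Rees(\bI))\to H^i_\MM(S_\QQ)$ is zero.

Let $\eta\in H^i_\MM(\Rees(\bI))$ be homogeneous. The annihilator of its image in $H^i_\MM(S)$ is a homogeneous ideal not contained in $\QQ$, so that image is zero. Since $\Rees(\bM)$ is a direct summand of $S$, the image of $\eta$ in $H^i_\MM(\Rees(\bM))$ is zero as well. For the last assertion take $\bI=\bM$.
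\end{proof}

We come to the central result of the section. The case $A_1=\dots=A_q=R$ concerns arbitrary ideals of $\C$. The general case is used in Section \ref{secZ}.

\begin{theorem}\label{main}
Let $\bA=(A_1,\dots,A_q)$ be such that $(A_1,\dots,A_q,\M)$ is toric and every $\bA^k$ is linear. Let $B_1,\dots,B_q\in\C$, set $I_j=A_jB_j$, and let $Z$ be the set of the base points of $B_1\cdots B_q$. Then:
\begin{itemize}
\item[(1)] For each $k$, the ideal $\bI^k$ is integrally closed if and only if $(\bI^T)^k$ is integrally closed for all $T\in Z$.
\item[(2)] For every $i<n+q$ one has
$$H^i_\MM(\Rees(\bI))\cong\bigoplus_{T\in Z}H^i_{\MM_T}(\Rees(\bI^T)).$$
\end{itemize}
\end{theorem}
\begin{proof}
Set $M_j=A_j\M^{o(B_j)}$. The family $\bM$ is toric and $I_j\subseteq M_j$. The sheaves $\bI^k\OO_X$ and $\bM^k\OO_X$ agree outside the finite set $Z$. By Proposition \ref{product} the ideals $\bI^k$ and $\bM^k$ are linear.

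(1) Since $H^1(\bI^k\OO_X)=0$, taking global sections gives
\begin{equation}\label{quotient}
\bM^k/\bI^k\cong\bigoplus_{T\in Z}\bM^kT/\bI^kT.
\end{equation}
The ideal $\bM^k$ is integrally closed, and so is $\bM^kT$ by Lemma \ref{torictransform}. By the valuative criterion and the properness of $X$ over $R$, an element of $\bM^k$ is integral over $\bI^k$ if and only if it is integral over every stalk of $\bI^k\OO_X$. Outside $Z$ this condition is empty. Hence (\ref{quotient}) identifies $\overline{\bI^k}/\bI^k$ with $\bigoplus_{T\in Z}\overline{\bI^kT}/\bI^kT$. This proves (1), because $\bI^kT$ is the product of $(\bI^T)^k$ and a principal ideal.

(2) Consider the schemes, affine over $X$,
$$V=\Spec_X\bigoplus_k\bI^k\OO_X\,t^k,\qquad W=\Spec_X\bigoplus_k\bM^k\OO_X\,t^k.$$
They have the same restriction $U$ to $X\setminus Z$. We view $X$, and with it $E$ and $Z$, inside $V$ and $W$ by means of the zero sections.

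Let $h\colon V\to\Spec\Rees(\bI)$ be the natural map. As the ideals $\bI^k$ are linear, $H^0(V,\OO_V)=\Rees(\bI)$ and $H^i(V,\OO_V)=0$ for $i>0$. Moreover $h^{-1}(\MM)=E$. The Leray spectral sequence with supports gives
$$H^i_E(V,\OO_V)=H^i_\MM(\Rees(\bI)).$$
The local ring of $V$ at the point $T\in Z$ is isomorphic to $\Rees(\bI^T)_{\MM_T}$. Therefore
$$H^i_Z(V,\OO_V)\cong\bigoplus_{T\in Z}H^i_{\MM_T}(\Rees(\bI^T)).$$
The corresponding formulas hold for $W$ and $\bM$. Set $\Theta^i=H^i_{E\setminus Z}(U,\OO_U)$. By excision we have two exact sequences:
\begin{gather}
\Theta^{i-1}\to H^i_Z(V,\OO_V)\to H^i_E(V,\OO_V)\xrightarrow{\ \rho\ }\Theta^i,\label{seqV}\\
H^{i-1}_E(W,\OO_W)\to\Theta^{i-1}\to H^i_Z(W,\OO_W).\label{seqW}
\end{gather}

Let $i<n+q$. The family $\bM$ is toric, and so is $\bM^T=\bA^T$ by Lemma \ref{torictransform}. Their multi-Rees algebras are Cohen-Macaulay by Proposition \ref{zero}. Hence the outer terms of (\ref{seqW}) vanish, and $\Theta^{i-1}=0$.

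The map $\rho$ is the pull-back along $h|_U$ of cohomology with support in $\MM$. Since $U$ is open in $W$, the morphism $h|_U$ factors as
$$U\to\Spec\Rees(\bM)\to\Spec\Rees(\bI).$$
So $\rho$ factors through $H^i_\MM(\Rees(\bI))\to H^i_\MM(\Rees(\bM))$, which is zero by Proposition \ref{zero}. The middle map of (\ref{seqV}) is therefore an isomorphism.
\end{proof}

\begin{corollary}\label{depth}
For every proper ideal $I\in\C$ one has
$$\depth\gr_I(R)=\min\{\depth\gr_{I^T}(T): T\text{ is a base point of }I\},$$
where the minimum of the empty set is $n$. If $I\equiv L_1\cdots L_m$, where the $L_i\in\C$ are proper and no two of them share a base point, then $\depth\gr_I(R)=\min_i\depth\gr_{L_i}(R)$.
\end{corollary}
\begin{proof}
For an $\M$-primary ideal of a regular local ring, $\depth\Rees(I)=\depth\gr_I(R)+1$. This is \cite[Thm.~3.10]{HM} if $\gr_I(R)$ is not Cohen-Macaulay, and \cite[Thm.~5]{L2} if it is. The first assertion now follows from Theorem \ref{main}(2), and the second follows from the first.
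\end{proof}

The second assertion applies in particular to the factorization of \cite[Thm.~3.13]{CDR}.

\section{The Goto-class $\G^*$}

We first record, in local form, the reduction to two variables found in \cite[Prop.~4.3]{CDR}.

\begin{lemma}\label{two}
Let $y_1,\dots,y_{n-1},z$ be a regular system of parameters and set $P=(y_1,\dots,y_{n-1})$. Let $c_0\ge\dots\ge c_b=0$. The ideal $\sum_jz^jP^{c_j}$ is integrally closed if and only if the ideal in two variables generated by the monomials $z^jy^{c_j}$ is. The integrally closed ideals of this form are closed under product.
\end{lemma}
\begin{proof}
Consider the map from the positive orthant to the positive quadrant that adds up the exponents of $y_1,\dots,y_{n-1}$. The set of exponents and the Newton polyhedron of the first ideal are the inverse images of those of the second. This proves the first assertion. The correspondence respects products, so the second follows from Zariski's product theorem.
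\end{proof}

In the rest of this section $R=K[x_1,\dots,x_n]$, where $K$ is any field, and $\M=(x_1,\dots,x_n)$. For $\M$-primary ideals, the properties we consider are not affected by localization at $\M$, and we localize without further mention.

Let $I$ be a homogeneous integrally closed $\M$-primary ideal of order $d$. Let $Q_j(I)$ be the saturation of the ideal generated by the forms of degree $d+j$ in $I$. By definition, $I\in\G^*$ if $I+(\ell)=\M^d+(\ell)$ for some non-zero linear form $\ell$ and
$$Q_j(I)=P_1^{\alpha_{1j}}\cap\dots\cap P_m^{\alpha_{mj}}\qquad\text{for all }j\ge0,$$
where the $P_i$ are the minimal primes of $Q_0(I)$ and each of them is generated by $n-1$ independent linear forms. The $h$-polynomial of $I$ is defined by $\sum_k\length(I^k/I^{k+1})t^k=h_I(t)/(1-t)^n$.

\begin{theorem}\label{goto}
Let $I\in\G^*$ be of order $d\ge1$. Then:
\begin{itemize}
\item[(1)] $\Rees(I)$ and $\gr_I(R)$ are Cohen-Macaulay.
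\item[(2)] $\deg h_I=n-\lceil n/d\rceil$. If $K$ is infinite, this is the reduction number of $I_\M$ with respect to any minimal reduction.
\end{itemize}
\end{theorem}
\begin{proof}
(1) By Proposition \ref{compare} we have $I\in\C$. Its base points are the rational points $T_i$ of $E$ defined by the $P_i$. Fix $i$ and choose coordinates in which $P_i=(x_1,\dots,x_{n-1})$. Then $y_h=x_h/x_n$ for $h<n$, together with $z=x_n$, form a regular system of parameters of $T_i$. An ideal and its saturation have the same dehomogenization, so
$$I^{T_i}=\sum_jz^j(y_1,\dots,y_{n-1})^{\alpha_{ij}},$$
compare \cite[(3.1)]{CDR}. This ideal is integrally closed by Theorem \ref{main}(1), and so are its powers by Lemma \ref{two}. By Proposition \ref{zero} its Rees algebra is Cohen-Macaulay. By Theorem \ref{main}(2) so is $\Rees(I)$, and hence so is $\gr_I(R)$.

(2) For an ideal $L$ of finite colength let $p_L(k)$ be the colength of $L^k$. By (\ref{quotient}),
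$$p_I(k)=p_{\M^d}(k)+\sum_{i=1}^mp_{I^{T_i}}(k)\qquad\text{for all }k\ge0.$$
Each ideal $L$ on the right is monomial and normal. Let $N$ be its Newton polyhedron and let $\Delta=[0,c]^n$ for a large integer $c$. Then $p_L$ is the difference of the Ehrhart polynomials of the lattice polytopes $\Delta$ and $\Delta\cap N$. By Ehrhart reciprocity, for $k>0$ the number $(-1)^np_L(-k)$ counts the points of $\ZZ_{>0}^n$ that are not in the interior of $kN$.

For $L=\M^d$ this number is $\binom{kd}{n}$. For $L=I^{T_i}$ it is zero whenever $kd\le n-1$. Indeed $\alpha_{i0}\le d$, because $Q_0(I)$ contains a non-zero form of degree $d$, and so $(1,\dots,1,0)\in kN$. The facets of $N$ outside the coordinate hyperplanes have strictly positive normals, so every point of $\ZZ_{>0}^n$ is interior to $kN$.

Thus $p_I$ agrees with a polynomial on $\NN$, and the least $k>0$ with $p_I(-k)\ne0$ is $\lceil n/d\rceil$. Equivalently, the rational function $\sum_{k\ge0}p_I(k)t^k=t\,h_I(t)/(1-t)^{n+1}$ has degree $-\lceil n/d\rceil$. This gives $\deg h_I$. By (1), $h_I$ is the Hilbert series of the quotient of $\gr_I(R)$ by the initial forms of a minimal reduction, and the last assertion follows.
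\end{proof}

Normality alone does not force an ideal of $\C$ to have a Cohen-Macaulay associated graded ring, even for homogeneous ideals in three variables.

\begin{example}\label{normal}
Let $R=K[x,y,z]$ with $\operatorname{char}K\ne3$, and set $P=(y,z)$ and $f=y^3+z^3$. Put
$$Q_0=fP+P^5,\quad Q_1=(f)+P^4,\quad Q_2=P^3,\quad Q_3=P^2,\quad Q_j=R\ \text{ for }j\ge4.$$
By \cite[Prop.~3.7]{CDR} the ideal $I=\bigoplus_{j\ge0}(Q_j)_{5+j}$ is in $\C$. It has one base point. Writing again $y,z$ for $y/x,z/x$, its transform there is
$$\sum_jx^jQ_j=(x^4)+f\,(x,y,z)+(x,y,z)^5.$$
Huckaba and Huneke \cite{HuH} proved that this ideal is normal and that its associated graded ring is not Cohen-Macaulay. By Theorem \ref{main} and Corollary \ref{depth}, both statements hold for $I$ too.
\end{example}

\section{The class $\Z$}\label{secZ}

We return to an arbitrary regular local ring. The transforms of the ideals we are going to build have factors outside $\C$, and we deal with those factors first.

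\begin{definition}
Let $y,z,x_3,\dots,x_n$ be a regular system of parameters. An integrally closed ideal $A$ is of \emph{type I} in $z$ if $A=\sum_{j=0}^bz^j\M^{c_j}$ with $c_0>\dots>c_b=0$. It is of \emph{type II} in $y,z$ if it is generated by monomials in $y,z$ and contains a power of each of them. The unit ideal is of both types.
\end{definition}

\begin{proposition}\label{types}
Each of the two types is closed under product. If $A$ is of either type, then $A$ is linear and $A\M^e$ is integrally closed for all $e\ge0$.
\end{proposition}
\begin{proof}
If the $c_j$ decrease strictly, then $\sum z^j\M^{c_j}=\sum z^j(y,x_3,\dots,x_n)^{c_j}$, and a product of two such sums is again such a sum. So the first assertion follows from Lemma \ref{two} for type I. For type II it follows from Zariski's product theorem, because being integrally closed depends only on the exponents of the generators.

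Since $\M$ is of type I, we need to consider $A\M^e$ only for type II. Let $gw$ be integral over $A\M^e$, where $g$ is a monomial in $y,z$ and $w$ is a monomial of degree $l$ in $x_3,\dots,x_n$. Give $y,z$ arbitrary non-negative weights. Give $x_3,\dots,x_n$ the smaller of these two weights if $l\le e$, and weight $0$ if $l>e$. Comparing weights, we see that $g$ is integral over $A(y,z)^{\max(e-l,0)}$. This ideal is of type II, so it contains $g$. Hence $gw\in A\M^e$.

We prove linearity by induction on $n$, starting from Lemma \ref{section}(1). For $n\ge3$ the image of $A$ in $R/(x_n)$ is of the same type. The sheaf $A\OO_X$ is locally generated by monomials in the equations of $E,D_y,D_z$, so each associated point of $\OO_X/A\OO_X$ is a generic point of an intersection of some of these divisors. As $E+D_y+D_z+D_{x_n}$ has simple normal crossings, none of these points lies on $D_{x_n}$. Now apply Lemma \ref{section}(2).
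\end{proof}

A \emph{point} is a ring $T$ reached by a chain of quadratic transforms $R=T_0\subset T_1\subset\dots\subset T_s=T$. If $s>0$, then $\M T$ is generated by a monomial in part of a regular system of parameters of $T$. The parameters that occur are unique up to units, and we call them the \emph{exceptional parameters} of $T$. The ring $R$ has none. If $T'$ is a quadratic transform of $T$ and $\M_TT'=(\varepsilon)$, the exceptional parameters of $T'$ are $\varepsilon$ and the non-units among the $z/\varepsilon$, with $z$ exceptional for $T$. We call $T$ \emph{admissible} if each $T_i$ has at most two exceptional parameters. For $n=2$ all points are admissible.

\begin{definition}\label{special}
To the admissible points $T$ we attach the smallest sets of ideals $\Sigma(T)$ such that:
\begin{itemize}
\item[(a)] $\M_T\in\Sigma(T)$;
\item[(b)] if $n\ge3$ and $T$ has exactly one exceptional parameter $z$, then $\overline{\M_T^a+(z^b)}\in\Sigma(T)$ for all coprime $a>b\ge1$;
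\item[(c)] if $T'$ is an admissible quadratic transform of $T$ and $L\in\Sigma(T')$, then $L^\flat\in\Sigma(T)$.
\end{itemize}
The \emph{level} of a member of $\Sigma(T)$ is the number of lifts used to produce it. The members of $\Sigma(R)$ are the \emph{special} ideals. The class $\Z$ consists of the ideals $I\in\C$ such that $I\equiv J_1\cdots J_p$ for some special ideals $J_i$ and some $p\ge0$.
\end{definition}

The ideals of kinds (a) and (c) are in $\C(T)$. The ideals of kind (b) are of type I, since
$$\overline{\M_T^a+(z^b)}=\sum_{j=0}^bz^j\M_T^{\lceil a(b-j)/b\rceil}.$$
If $T$ has one exceptional parameter $z$, by a \emph{boundary ideal} of $T$ we mean an ideal of type I in $z$. If $T$ has two, $y$ and $z$, we mean an ideal of type II in $y,z$. The only boundary ideal of $R$ is $R$.

\begin{lemma}\label{boundary}
Let $T'$ be an admissible quadratic transform of $T$. If $A$ is a boundary ideal of $T$, then $A^{T'}$ is a boundary ideal of $T'$.
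\end{lemma}
\begin{proof}
We may assume $T\ne R$. The ideal $A^{T'}$ is integrally closed by Proposition \ref{types} and Lemma \ref{torictransform}. Let $\M_TT'=(\varepsilon)$. If $T$ has two exceptional parameters $y,z$, admissibility forces one of $y/\varepsilon$, $z/\varepsilon$ to be a unit, and we may assume $\varepsilon=y$. For both types, then, $A^{T'}$ is generated by monomials in $\varepsilon$ and $z'=z/\varepsilon$. It contains a power of $\varepsilon$, and a generator of $A$ of least order contributes a power of $z'$. If $z'$ is a unit, $A^{T'}=T'$. Otherwise $\varepsilon,z'$ are the exceptional parameters of $T'$, and $A^{T'}$ is of type II in them.
\end{proof}

\begin{proposition}\label{induction}
Let $T$ be an admissible point.
\begin{itemize}
\item[(1)] If each of $I_1,\dots,I_q$ is a product of boundary ideals and members of $\Sigma(T)$, then $\Rees(\bI)$ is normal and Cohen-Macaulay.
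\item[(2)] If two products of members of $\Sigma(T)$ are equal, then they have the same factors up to order.
\end{itemize}
\end{proposition}
\begin{proof}
We prove each statement for all $T$ at once, by induction on the largest level of a factor. Boundary ideals are given level $0$.

(1) Write $I_j=A_jB_j$, where $B_j$ collects the factors of kinds (a) and (c). By Propositions \ref{product} and \ref{types}, $B_j\in\C(T)$, the $A_j$ are boundary ideals, and the assumptions of Theorem \ref{main} hold in $T$. It is thus enough to show that $\Rees(\bI^{T'})$ is normal and Cohen-Macaulay for each base point $T'$ of $B_1\cdots B_q$. If all levels are $0$ there is no such point. Otherwise $T'$ is admissible, and $B_j^{T'}$ is the product of those $L\in\Sigma(T')$ whose lifts occur in $B_j$. By Lemma \ref{boundary}, $A_j^{T'}$ is a boundary ideal. So the inductive hypothesis applies to $\bI^{T'}$.

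(2) Write the equality as $A_1B_1=A_2B_2$, where $A_i$ collects the factors of kind (b). Suppose that such factors occur, so that $n\ge3$ and $T$ has one exceptional parameter $z$. On the blow-up of $\M_T$ consider the generic point of $E\cap D_z$. It is not closed, so the transforms of $B_1$ and $B_2$ are trivial there. Its local ring is regular of dimension $2$, with parameters an equation $\varepsilon$ of $E$ and $z'=z/\varepsilon$. In that ring, by Lemma \ref{torictransform}, the transform of $\overline{\M_T^a+(z^b)}$ is $\overline{(\varepsilon^{a-b},z'^{\,b})}$. Its Newton polygon has one bounded edge, whose slope determines $(a,b)$. So the factors of $A_i$ can be read off the Newton polygon of the transform of $A_iB_i$.

In all cases, then, $A_1$ and $A_2$ have the same factors. By the valuative criterion $\overline{B_1}=\overline{B_2}$, and so $B_1=B_2$ by (1). Applying the inductive hypothesis to $B_1^{T'}=B_2^{T'}$ for each base point $T'$, we find that the factors of kind (c) agree. Comparing orders, we find that $\M_T$ occurs equally often on the two sides.
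\end{proof}

Let $P$ be an ideal generated by $n-1$ elements of a regular system of parameters of $R$. Extending the notation of \cite{CDR}, we set $J_P(d,t)=\overline{P^d+\M^t}$.

\begin{lemma}\label{JP}
If $n\ge3$ and $t>d\ge1$ are coprime, then $J_P(d,t)$ is special.
\end{lemma}
\begin{proof}
Let $\M=P+(z)$ and $J=J_P(d,t)$. Then $J=\sum_{i=0}^dP^{d-i}z^{\lceil it/d\rceil}$, and $J\in\C$ by Proposition \ref{compare}. Its only base point $T_1$ has maximal ideal $P_1+(z)$, where $P_1=z^{-1}PT_1$, and
$$J^{T_1}=\sum_{i=0}^dP_1^{d-i}z^{\lceil i(t-d)/d\rceil}=\overline{P_1^d+(z^{t-d})}\subseteq P_1^d+(z).$$
If an ideal of order $e$ has this transform, its initial forms of degree $e$ vanish to order at least $d$ at a rational point of $E$, and so $e\ge d$. Hence $J=(J^{T_1})^\flat$.

Write $t=sd+b$ with $1\le b\le d$ and repeat this step $s$ times. The points $T_1,\dots,T_s$ have $z$ as their only exceptional parameter, and $J$ is the $s$-fold lift of $\overline{P_s^d+(z^b)}$. If $d=1$ this ideal is $\M_{T_s}$. If $d>1$ it is $\overline{\M_{T_s}^d+(z^b)}$, which is of kind (b).
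\end{proof}

We can now prove the extension of \cite[Thms.~4.8 and 4.14]{CDR} announced in the introduction.

\begin{theorem}\label{zariski}
Let $R$ be a regular local ring of dimension $n\ge2$. Then:
\begin{itemize}
\item[(1)] $\Z$ is closed under product and its members are integrally closed.
\item[(2)] Every $I\in\Z$ has a factorization $I\equiv J_1\cdots J_p$ into special ideals different from $\M$, and the $J_i$ are unique up to order. No special ideal is a product of two proper ideals of $\Z$.
\item[(3)] For all $I_1,\dots,I_q\in\Z$ the algebra $\Rees(I_1,\dots,I_q)$ is normal and Cohen-Macaulay. In particular, $\gr_I(R)$ is Cohen-Macaulay for every proper ideal $I\in\Z$.
\item[(4)] If $n=2$, then $\Z$ is the class of all the integrally closed ideals of finite colength.
\item[(5)] If $R=K[x_1,\dots,x_n]_{(x_1,\dots,x_n)}$, then $\Z$ contains the localizations of the ideals of $\G^*$.
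\end{itemize}
\end{theorem}
\begin{proof}
(1) and (3). The class is closed under product by Proposition \ref{product}. If $I\in\Z$ and $T$ is a quadratic transform of $R$, then $I^T$ is a product of members of $\Sigma(T)$. The other assertions follow from Proposition \ref{induction}(1) and Theorem \ref{main}.

(2) Existence holds by definition, and uniqueness by Proposition \ref{induction}(2). Let $J=I_1I_2$ be special, with $I_1,I_2\in\Z$. If $J=\M$, one factor has order $0$. If $J\ne\M$, uniqueness shows that one factor, say $I_2$, satisfies $I_2\equiv J$. Since $J$ is a lift, $o(I_2)\ge o(J)$. Hence $I_1=R$.

(4) By Lemma \ref{section}(1) all integrally closed ideals of finite colength are in $\C$. By \cite[Appendix 5]{ZS} each of them is a product of simple integrally closed ideals. Moreover, a simple one $I\ne\M$ has exactly one base point $T$, and $I^T$ is simple, integrally closed and of smaller colength. We have $I=\M^s(I^T)^\flat$ for some $s$, and $s=0$ because $I$ is simple. Since all points are admissible, induction on the colength shows that $I$ is special.

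(5) For $n=2$ use (4). By \cite[Thm.~4.8]{CDR} every ideal of $\G^*$ is equivalent to a product of ideals $J_P(d,t)$ with $t>d$ coprime. For $n\ge3$ these are special by Lemma \ref{JP}.
\end{proof}

For homogeneous ideals, the normality in the next statement is \cite[Cor.~4.10]{CDR}.

\begin{corollary}
In a regular local ring, every product of integrally closed parameter ideals has a normal Cohen-Macaulay Rees algebra.
\end{corollary}
\begin{proof}
By Goto's theorem \cite{G} the factors have the form $J_P(1,t)$ with $t\ge1$. They are in $\Z$ by Lemma \ref{JP} and Theorem \ref{zariski}(4).
\end{proof}

We conclude by showing that admissibility cannot be removed from Definition \ref{special}.

\begin{example}
Let $n=3$ and let $T_1$ be a quadratic transform of $R$, with parameters $x,y,z$ and $z$ exceptional. Set $A=\overline{\M_{T_1}^5+(z^3)}$, so that $A^\flat$ is special. Let $T_2$ be the quadratic transform of $T_1$ with parameters $u=x/y$, $y$, $v=z/y$. Then $A^{T_2}=(y^2,yv^2,v^3)$. The ideal $L=(u^2,y,v)$ of $T_2$ is the lift of the maximal ideal of a point with three exceptional parameters. The monomial $uyv^2$ is not in $A^{T_2}L$, but its square $(y^2\cdot u^2)(v^3\cdot v)$ is in $(A^{T_2}L)^2$. So $A^{T_2}L$ is not integrally closed. Applying Theorem \ref{main}(1) first in $T_1$ and then in $R$, we see that neither $AL^\flat$ nor $A^\flat L^{\flat\flat}$ is integrally closed.
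\end{example}

\begin{remark}
If the ideals of kind (b) are left out, then all points may be allowed. No proper boundary ideal occurs in that case, and the same proofs give (1)--(4) of Theorem \ref{zariski} for the resulting class. We do not claim that either class is maximal with these properties. Also, the irreducibility in (2) is asserted only inside the class, not among all ideals.
\end{remark}

\begin{thebibliography}{EGHU}

\bibitem[A]{A} Y.~Andr\'e, \emph{Weak functoriality of Cohen-Macaulay algebras}, J. Amer. Math. Soc. 33 (2020), 363--380; arXiv:1801.10010.

\bibitem[CDJR]{CDJR} A.~Conca, E.~De Negri, A.~V.~Jayanthan, M.~E.~Rossi, \emph{Graded rings associated with contracted ideals}, J. Algebra 284 (2005), 593--626. Numbering as in arXiv:math/0403019.

\bibitem[CDR]{CDR} A.~Conca, E.~De Negri, M.~E.~Rossi, \emph{Integrally closed and componentwise linear ideals}, Math. Z. 265 (2010), 715--734. Numbering as in arXiv:0801.3373.

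\bibitem[CH]{CH} A.~Conca, J.~Herzog, \emph{Castelnuovo-Mumford regularity of products of ideals}, Collect. Math. 54 (2003), 137--152.

\bibitem[Co]{Co} D.~Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995), 17--50.

\bibitem[Cu]{Cu} S.~D.~Cutkosky, \emph{A new characterization of rational surface singularities}, Invent. Math. 102 (1990), 157--177.

\bibitem[DC]{DC} C.~D'Cruz, \emph{Integral closedness of $MI$ and the formula of Hoskin and Deligne for finitely supported complete ideals}, J. Algebra 304 (2006), 613--632.

\bibitem[EGHU]{EGHU} N.~Endo, S.~Goto, J.~Hong, B.~Ulrich, \emph{Normality of ideals and modules}, arXiv:2601.16339.

\bibitem[G]{G} S.~Goto, \emph{Integral closedness of complete-intersection ideals}, J. Algebra 108 (1987), 151--160.

\bibitem[HoH]{HoH} M.~Hochster, C.~Huneke, \emph{Applications of the existence of big Cohen-Macaulay algebras}, Adv. Math. 113 (1995), 45--117.

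\bibitem[HuH]{HuH} S.~Huckaba, C.~Huneke, \emph{Normal ideals in regular rings}, J. Reine Angew. Math. 510 (1999), 63--82.

\bibitem[HM]{HM} S.~Huckaba, T.~Marley, \emph{Depth formulas for certain graded rings associated to an ideal}, Nagoya Math. J. 133 (1994), 57--69.

\bibitem[Hu]{Hu} C.~Huneke, \emph{Complete ideals in two-dimensional regular local rings}, in: Commutative Algebra (Berkeley, 1987), MSRI Publ. 15, Springer, 1989, 325--338.

\bibitem[I]{I} S.~Ishii, \emph{Kawamata-Viehweg and Lipman's vanishings for sequences of blow-ups at regular closed points}, arXiv:2610.26518.

\bibitem[KS]{KS} K.~Kiyek, J.~St\"uckrad, \emph{Integral closure of monomial ideals on regular sequences}, Rev. Mat. Iberoamericana 19 (2003), 483--508.

\bibitem[La]{La} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[L1]{L1} J.~Lipman, \emph{On complete ideals in regular local rings}, in: Algebraic Geometry and Commutative Algebra, vol.~I, Kinokuniya, 1988, 203--231.

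\bibitem[L2]{L2} J.~Lipman, \emph{Cohen-Macaulayness in graded algebras}, Math. Res. Lett. 1 (1994), 149--157.

\bibitem[LT]{LT} J.~Lipman, B.~Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c con-Skoda about integral closures of ideals}, Michigan Math. J. 28 (1981), 97--116.

\bibitem[S]{S} K.~Schwede, \emph{Factoring maps to big Cohen-Macaulay algebras through blowups}, arXiv:2607.08965.

\bibitem[ZS]{ZS} O.~Zariski, P.~Samuel, \emph{Commutative Algebra}, vol.~II, Van Nostrand, 1960.

\end{thebibliography}
\end{document}
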